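\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{que}[thm]{Question}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exam}[thm]{Example}

\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\A{\mathbb A}
\def\E{\mathbb E}
\def\U{\mathcal U}
\def\W{\mathcal W}
\def\err{\mathsf{err}}
\numberwithin{equation}{section}

\begin{document}

\title[Products of uncorrelated sequences and joinings]{Products of uncorrelated sequences, keys of entropy zero and joinings of systems disjoint from all ergodic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study what can be built from sequences uncorrelated to every strictly ergodic sequence, and from systems disjoint from every ergodic system. For sequences over finite alphabets the answer is complete: the products of two such sequences are exactly the completely deterministic sequences. For systems we construct a stationary one-time pad of entropy zero. It shows that every rigid system, every unipotent affine map of a torus and every system whose spectral type is carried by a set of Hausdorff dimension less than one is a factor of a two-fold self-joining of a system disjoint from all ergodic systems. Each of them is also a factor of a self-joining of a weakly mixing system of entropy zero, disjoint from any system given in advance. In particular, an ergodic self-joining of a weakly mixing system $T$ of entropy zero can have a nontrivial mixing factor disjoint from $T$. This answers a recent question on disjointness and common factors.
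\end{abstract}

\maketitle

\section{Basic notions and motivation}

\begin{defn}
Two bounded complex sequences $x,s$ are \emph{uncorrelated} if
$$
\frac1n\sum_{i=1}^n x_i\overline{s_i}-\Bigl(\frac1n\sum_{i=1}^n x_i\Bigr)\Bigl(\frac1n\sum_{i=1}^n\overline{s_i}\Bigr)\longrightarrow0 .
$$
We denote by $\U$ the class of sequences which take finitely many values in the unit disc and are uncorrelated to every sequence with strictly ergodic orbit closure.
\end{defn}

A \emph{system} is an invertible measure-preserving transformation of a standard probability space, not necessarily ergodic. Two systems are \emph{disjoint} if the product is their only joining. For a sequence $x$ we let $V(x)$ be the compact set of limit points of its empirical measures. Shift-invariant measures are always extended to two-sided sequences. The sequence $x$ is \emph{completely deterministic} if all members of $V(x)$ have entropy zero.

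The class $\U$ was introduced by Conze, Downarowicz and Serafin \cite{CDS}, following Boshernitzan's question whether it contains the M\"obius function. They noted that the Chowla Conjecture gives a negative answer; a proof of that conjecture has now been announced in \cite{Vo}. They also showed that $\U$ is rich. It contains the generic points of all measures disjoint from every ergodic system. It is strictly larger, because it contains a sequence whose measure has an irrational rotation as a factor \cite[Example 5.2]{CDS}.

G\'orska, Lema\'nczyk and de la Rue \cite{GLR} then gave criteria for both properties. In particular, a system is disjoint from all ergodic systems if and only if almost all pairs of its ergodic components are disjoint. Berk, G\'orska and de la Rue \cite{BGR} proved that such systems are closed under Cartesian products, but not under joinings. These results leave open how much structure, invisible to every ergodic observer, these objects can hold.

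\begin{que}\label{q1}
Which sequences are products of two members of $\U$? Which measures can replace the rotation in the example of \cite{CDS}?
\end{que}

\begin{que}\label{q2}
Which systems are factors of a joining of two systems disjoint from all ergodic systems?
\end{que}

The second question has an ergodic counterpart. By a theorem of Lema\'nczyk, Parreau and Thouvenot \cite{LPT}, an ergodic system which is not disjoint from an ergodic system $T$ shares a nontrivial factor with a countable self-joining of $T$. The converse fails for Bernoulli shifts, and related failures occur for extensions of rotations \cite{LP}. The case free of both entropy and eigenvalues is the subject of \cite[Question 1.6]{Dis}:

\begin{que}\label{q3}
Can a self-joining of a weakly mixing system $T$ of entropy zero have a nontrivial weakly mixing factor disjoint from $T$?
\end{que}

Question \ref{q1} has a complete answer. It links the class in Boshernitzan's problem with the deterministic sequences of Sarnak's conjecture.

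\begin{thm}\label{thmA}
Let $x$ take finitely many values in the unit disc. The following conditions are equivalent:
\begin{enumerate}
\item $x$ is completely deterministic;
\item $x$ is the coordinatewise product of two members of $\U$;
\item $x$ is a letter-to-letter image of a member of $\U$.
\end{enumerate}
\end{thm}

Disjointness is more delicate, because every function of a sequence has to be hidden, not only its first symbol. Our main result concerns the systems which we call \emph{thin} (Definition \ref{thin}). This class is closed under factors and countable joinings. By Section \ref{crit}, it contains:
\begin{itemize}
\item all rigid systems;
\item all unipotent affine maps of tori, with any invariant measure;
\item all systems generated by $L^2$ functions whose spectral measures are carried by sets of Hausdorff dimension less than one.
\end{itemize}

\begin{thm}\label{thmB}
Let $X$ be a thin system.
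\begin{enumerate}
\item There is a system disjoint from all ergodic systems, a two-fold self-joining of which has $X$ as a factor.
\item For every system $R$ there is a weakly mixing system $T$ of entropy zero, disjoint from $R$, a two-fold self-joining of which has $X$ as a factor. If $X$ is ergodic, this self-joining can be taken ergodic.
\end{enumerate}
\end{thm}

Taking $X$ weakly mixing and $R=X$ answers Question \ref{q3} positively. The factor can be prescribed, and it can be mixing. Our answer to Question \ref{q2} is partial: entropy zero is necessary, and we do not know whether it is sufficient.

The model for the proof is the one-time pad \cite{Sh}. If $a$ is a uniform independent process on the circle, independent of a process $g$, then $a$ and $b=a+g$ have the same law and each is independent of $g$, while together they determine $g$. We lower the entropy of $a$ to zero in infinitely many steps, keeping the relation $b=a+g$ up to a small error. Each step is random, and it works for a subexponential family of blocks at once by a union bound, as in the constructions of Downarowicz and Serafin \cite{DS}. The random phases play the role of Ornstein's random spacers \cite{Or}.

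\section{Products of uncorrelated sequences}

Throughout this section $K$ is a finite subset of the unit disc, containing $0$ and $1$.

\begin{lem}\label{det}
Every member of $\U$ is completely deterministic.
\end{lem}

\begin{proof}
Let $x\in K^\N$ and suppose that $\kappa\in V(x)$ has positive entropy. By \cite[Theorems 1.7 and 4.2]{CDS}, $x\notin\U$ as soon as $\kappa$ has a joining with an ergodic measure on $K^\Z$ in which the two zero coordinates have nonzero covariance.

Let $(\xi_n)$ have law $\kappa$, and let $\psi:\mathbb C\to\R$ be real-linear and injective on $K$. Take variables $V_n$ uniform on $[0,1]$, independent of each other and of $\xi$. We use the standard conditional quantile transform
$$
U_n=\sum_{c:\ \psi(c)<\psi(\xi_n)}p_n(c)+V_n\,p_n(\xi_n),\qquad p_n(c)=\mathbb P(\xi_n=c\mid \xi_i,\ i<n).
$$
The variable $U_n$ is uniform and independent of $(\xi_i,V_i)_{i<n}$. So $(U_n)$ is an independent process, jointly stationary with $\xi$. Given the past, $\psi(\xi_0)$ is a nondecreasing function of $U_0$. As the entropy is positive, this function is nonconstant with positive probability. Hence $\psi(\xi_0)$ has positive covariance with $\mathbf 1_{\{U_0>1/2\}}$.
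\end{proof}

\begin{lem}\label{list}
Let $V$ be a compact set of measures of entropy zero on $K^\Z$, and let $\delta>0$. There is $m$ such that, for every large multiple $n$ of $m$, some set $\W\subset K^n$ with $\#\W\le e^{\delta n}$ satisfies $\kappa(\W)\ge1-\delta$ for all $\kappa\in V$.
\end{lem}

\begin{proof}
Let $H_\kappa(m)$ be the entropy of the distribution of blocks of length $m$. The continuous functions $\kappa\mapsto2^{-j}H_\kappa(2^j)$ decrease to zero on $V$. By Dini's theorem there is $m$ with $H_\kappa(m)<\delta^2m/2$ on $V$.

Cut a block of length $n$ into $n/m$ consecutive blocks of length $m$, and put it in $\W$ if their empirical distribution has entropy at most $\delta m/2$. Counting by types gives $\#\W\le(n+1)^{\#K^m}e^{\delta n/2}$. By concavity, the $\kappa$-expectation of the empirical entropy is at most $H_\kappa(m)$. Markov's inequality ends the proof.
\end{proof}

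\begin{proof}[Proof of Theorem \ref{thmA}]
Entropy zero passes to joinings and factors. So each of (2) and (3) implies (1), by Lemma \ref{det}.

Now let $x\in K^\N$ be completely deterministic. It suffices to find $y\in\{-1,1\}^\N$ such that both $y$ and $xy$ belong to $\U$. Indeed, then $x=y\cdot xy$, which gives (2). Moreover $y(x+3)/4\in\U$ by linearity, and the symbol $y_n(x_n+3)/4$ determines $x_n$, since the sign of its real part is $y_n$. This gives (3).

We use generalized Morse sequences \cite{Ke} with random signs. Let $V$ consist of $V(x)$ and the pointmass at the constant sequence $1$. For $\omega\in\{0,1\}^k$ we define blocks $B^\omega$ of a common length $n_k$, starting with $n_0=1$ and $B^\emptyset=[1]$. In step $k$ put $\delta_k=1/(16k^2n_{k-1})$. Take a large $n_k=r_kn_{k-1}$ for which Lemma \ref{list} provides a set $\W_k$ with $\delta=\delta_k$. If $\omega^-$ denotes $\omega$ without its last digit, let
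$$
B^\omega=(\epsilon^\omega_1B^{\omega^-})(\epsilon^\omega_2B^{\omega^-})\cdots(\epsilon^\omega_{r_k}B^{\omega^-}),\qquad\epsilon^\omega_i=\pm1 .
$$
We require that
\begin{equation}\label{morse}
\Bigl|\sum_{t\in J}B^\omega_{t+h}B^{\omega'}_{t+h'}\,v_t\overline{v'_t}\Bigr|\le\frac{n_k}k
\end{equation}
whenever $\omega\ne\omega'$, $v,v'\in\W_k$, and $J,J+h,J+h'$ are intervals in $[0,n_k)$. For independent fair signs, Hoeffding's inequality (conditionally on $B^{\omega'}$) shows that one such condition fails with probability at most $4e^{-r_k/(4k^2)}$. There are at most $4^{k+1}n_k^4e^{r_k/(8k^2)}$ conditions. So suitable signs exist if $r_k$ is large.

Consider the pairs $(\tau,\eta)\in\{0,1\}^\N\times\{-1,1\}^\Z$ such that, for every $k$, $\eta$ is a concatenation of blocks $\pm B^{\tau_1\dots\tau_k}$. They form a compact set, invariant under the shift of $\eta$, which projects onto $\{0,1\}^\N$. This set therefore carries an invariant measure under which $\tau$ is uniformly distributed. Let $\mu$ be the law of $\eta$, and let $y$ be a point of the full shift generic for $\mu$.

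Let $s$ be a strictly ergodic sequence. Every limit of empirical measures of $(y,x,s)$, or of $(y,1,s)$, is the law of a stationary process $(\eta,\xi,\zeta)$, where $\eta$ has law $\mu$, the law of $\xi$ lies in $V$, and $\zeta$ is ergodic. It remains to prove that $\E(\eta_0\xi_0\mid\zeta)=0$.

Adjoin $\tau$, relatively independently over $\eta$. As in \cite{CDS,GLR}, let $(\tau',\eta',\xi')$ be a second copy of $(\tau,\eta,\xi)$, conditionally independent of the first given $\zeta$. Since $\tau$ is invariant and $\zeta$ is ergodic, $\tau$ is independent of $\zeta$. Thus $\tau$ and $\tau'$ are independent. We have
$$
\|\E(\eta_0\xi_0\mid\zeta)\|_2^2=\E\Bigl(\frac1{n_k}\sum_{0\le t<n_k}\eta_t\eta'_t\,\xi_t\overline{\xi'_t}\Bigr).
$$
Outside an event of probability at most $2^{-k}+2\delta_k$, the prefixes of length $k$ of $\tau$ and $\tau'$ differ, and the blocks of $\xi$ and $\xi'$ on $[0,n_k)$ lie in $\W_k$. Then $[0,n_k)$ splits into at most three intervals, to each of which \eqref{morse} applies. So the expectation is at most $3/k+2^{-k}+2\delta_k$, which tends to zero.
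\end{proof}

The proof also answers the second part of Question \ref{q1}. Let $\kappa$ be any measure of entropy zero on $K^\Z$, and take $x$ generic for $\kappa$. For independent $\xi,\eta$ with laws $\kappa,\mu$, the law of $\eta(\xi+3)/4$ is an extension of $\kappa$ uncorrelated to every ergodic measure.

\section{Thin functions and keys}

We write $\T=\R/\Z$, and $\|\cdot\|$ for the distance to $0$ in $\T$. The symbol $\A$ stands for either $\R$ or $\T$. The groups $\A^N$ carry the supremum distance, and tori carry the Haar measure. Let $(X,m,S)$ be a system and let $G:X\to\A$ be measurable. We put
$$
G^{[N]}=(G,G\circ S,\dots,G\circ S^{N-1}),\qquad \bar G=G\bmod1 .
$$

\begin{defn}\label{thin}
The function $G$ is \emph{thin} if for every $\delta>0$ there exist $N,q\ge1$, a continuous homomorphism $P:\A^N\to\T^q$ and a Borel map $L:\T^q\to\A^N$ such that:
\begin{enumerate}
\item[(a)] the image of $L$ is covered by at most $e^{\delta N}$ balls of radius $\delta$;
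\item[(b)] if $x\in X$, $w\in\T^q$ and $t\in[0,N)$ are independent, with $t$ uniform, then with probability at least $1-\delta$ the $t$th coordinate of
$$
L\bigl(w+PG^{[N]}(x)\bigr)-L(w)
$$
is within $\delta$ of $G(S^tx)$.
\end{enumerate}
A system is \emph{thin} if it is a factor of a system generated by countably many thin functions.
\end{defn}

By juxtaposing copies of $P$ and $L$, one can replace $N$ by any of its multiples. A real multiple of a thin real function is thin. A thin function remains thin in any extension, so a countable joining of thin systems is thin.

For the rest of this section we fix a thin function $G$.

\begin{defn}
A shift-invariant measure $\mu$ on $\T^\Z$ is an \emph{$\epsilon$-pad} for $G$ if there is a joining $(a,b,x)$ of $\mu$, $\mu$ and $X$ in which $a$ is independent of $x$, $b$ is independent of $x$, and
$$
\E\|b_0-a_0-\bar G(x)\|\le\epsilon .
$$
\end{defn}

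In this definition one may replace $x$ by the process $(\bar G(S^tx))_t\in\T^\Z$, since a joining with this process lifts relatively independently to $X$. By compactness, \emph{the set of $\epsilon$-pads is weak-star closed}. It is clearly convex.

\begin{defn}
A \emph{key} of length $n$ is a pair $\kappa=(\Phi,\Lambda)$, where $\Phi:\T^d\to\T^n$ is Borel and $\Lambda:\A^n\to\T^d$ is a continuous homomorphism, for some $d\ge1$. Its \emph{error} is
$$
\err(\kappa)=\frac1n\sum_{t=0}^{n-1}\iint\bigl\|\Phi_t\bigl(u+\Lambda G^{[n]}(x)\bigr)-\Phi_t(u)-\bar G(S^tx)\bigr\|\,du\,dm(x).
$$
\end{defn}

Cut $\Z$ into intervals of length $n$, with a uniformly distributed phase. On the $j$th interval write the block $\Phi(u_j)$, where the $u_j\in\T^d$ are independent and uniform. We denote the law of the resulting sequence $a$ by $\mu_\kappa$.

\emph{The measure $\mu_\kappa$ is an $\err(\kappa)$-pad.} To see this, take $x$ independent of these choices. Define $b$ in the same way as $a$, with $u_j+\Lambda G^{[n]}(S^{t_j}x)$ in place of $u_j$, where $t_j$ is the left end of the $j$th interval. Given $x$ and the phase, the new variables are again independent and uniform. So $b$ has law $\mu_\kappa$ and is independent of $x$.

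Let $\varphi_0=1,\varphi_1,\varphi_2,\dots$ be the characters of $\T^\Z$, and let $\sigma$ be the shift. For invariant measures $\mu,\nu$ put
\begin{align*}
D_k(\mu,\nu)&=\max_\rho\ \max_{i,j\le k}\Bigl|\int\varphi_i\otimes\varphi_j\,d\rho-\mu(\varphi_i)\nu(\varphi_j)\Bigr|,\\
M_k(\mu)&=\inf_{h\ge1}\ \max_{i,j\le k}\Bigl|\int\varphi_i\cdot(\varphi_j\circ\sigma^h)\,d\mu-\mu(\varphi_i)\mu(\varphi_j)\Bigr|,
\end{align*}
where $\rho$ ranges over the joinings of $\mu$ and $\nu$. Both functions are upper semicontinuous, and nondecreasing in $k$. If all $D_k(\mu,\nu)$ vanish, then $\mu$ and $\nu$ are disjoint. If all $M_k(\mu)$ vanish, then $\mu$ is mixing along a sequence, hence weakly mixing.

The next lemma is the inductive step of the construction.

\begin{lem}\label{main}
Let $\kappa_1,\dots,\kappa_r$ ($r\ge2$) be keys, not necessarily distinct. Let $k\ge1$ and $0<\beta<1$. There are keys $\kappa'_1,\dots,\kappa'_r$ such that, for all $a\neq b$ in $\{1,\dots,r\}$,
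\begin{enumerate}
\item[(i)] $\err(\kappa'_a)<\err(\kappa_a)+\beta$;
\item[(ii)] $|\mu_{\kappa'_a}(\varphi_i)-\mu_{\kappa_a}(\varphi_i)|<\beta$ for $i\le k$;
\item[(iii)] $D_k(\mu_{\kappa'_a},\mu_{\kappa'_b})<\beta$ and $M_k(\mu_{\kappa'_a})<\beta$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\kappa_a=(\Phi^a,\Lambda^a)$ with $\Phi^a:\T^{d_a}\to\T^{n_a}$, and put $\mu_a=\mu_{\kappa_a}$, $n=\max_a n_a$. We may assume that each $\Phi^a$ is continuous. Indeed, its coordinates can be lifted to bounded real functions and approximated in $L^1$ by continuous ones. This changes the numbers $\mu_a(\varphi_i)$, $i\le k$, arbitrarily little. The same holds for the error, because the Haar measure is translation invariant.

\smallskip
\emph{Choice of parameters.} Put $\gamma=\beta/100$. Let $\ell$ be such that $\varphi_0,\dots,\varphi_k$ depend only on the coordinates in $[-\ell,\ell]$. Fix an integer $F>2(n+\ell)/\gamma$. Choose $\gamma'\in(0,\gamma]$ so that moving every coordinate by at most $\gamma'$ changes each of these characters by at most $\gamma$. Finally choose
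$$
0<\delta<\min\Bigl(\frac\gamma n,\ \frac{\gamma^2}{200F}\Bigr)
$$
so small that, for all $a$, $u\in\T^{d_a}$ and $z,z'\in\A^{n_a}$,
\begin{equation}\label{cont}
\operatorname{dist}(z,z')\le\delta\ \Longrightarrow\ \operatorname{dist}\bigl(\Phi^a(u+\Lambda^az),\Phi^a(u+\Lambda^az')\bigr)\le\gamma'.
\end{equation}
Take $N,P,L$ from Definition \ref{thin} for this $\delta$, with $N$ a very large multiple of $F$.

\smallskip
\emph{The random keys.} Cut $[0,N)$ into \emph{frames} of length $F$. For each $a$ and each frame choose a uniform residue modulo $n_a$. The intervals of length $n_a$ contained in the frame, whose left ends have this residue, will be called \emph{$a$-slots}. To each $a$-slot $I$ attach a uniform element $c^a_I\in\T^{d_a}$. All choices are independent.

For $z\in\A^N$ define $Y^a(z)\in\T^\Z$ as the sequence equal to
$$
\Phi^a\bigl(c^a_I+\Lambda^a(z|_I)\bigr)
$$
on each $a$-slot $I$, and to $0$ elsewhere. The new key has length $N$ and is
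$$
\kappa'_a=(\Psi^a,P),\qquad\Psi^a(w)=Y^a(L(w))|_{[0,N)}.
$$

\smallskip
\emph{The error.} Fix the residues, and let $I$ be an $a$-slot with left end $t_0$. Put $w'=w+PG^{[N]}(x)$. The variable $u=c^a_I+\Lambda^a(L(w)|_I)$ is uniform and independent of $(x,w)$. Since $\Lambda^a$ is a homomorphism,
$$
\Psi^a(w)|_I=\Phi^a(u),\qquad\Psi^a(w')|_I=\Phi^a\bigl(u+\Lambda^a((L(w')-L(w))|_I)\bigr).
$$
Call $I$ \emph{bad} for $(x,w)$ if $(L(w')-L(w))|_I$ is not within $\delta$ of $G^{[n_a]}(S^{t_0}x)$. If $I$ is not bad then, by \eqref{cont}, $\Psi^a(w')|_I$ is within $\gamma$ of $\Phi^a(u+\Lambda^aG^{[n_a]}(S^{t_0}x))$.

By condition (b), the expected total length of the bad slots is at most $n\delta N\le\gamma N$. At most $\gamma N$ positions of $[0,N)$ lie outside the slots. Therefore, averaging over the random choices,
$$
\E\,\err(\kappa'_a)\le\err(\kappa_a)+3\gamma .
$$
As $\err(\kappa_a)\le\frac12$, Markov's inequality gives $\err(\kappa'_a)<\err(\kappa_a)+4\gamma$ with probability at least $\gamma$. These events are independent for different $a$. So (i) holds for all $a$ with probability at least $\gamma^r$, a bound which does not depend on $N$.

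\smallskip
\emph{A uniform estimate.} Consider the sums
$$
\Sigma=\sum_{t\in J}\Bigl(\varphi_i\bigl(\sigma^tY^a(z)\bigr)\,\varphi_j\bigl(\sigma^{t+h}Y^b(z')\bigr)-\mu_a(\varphi_i)\mu_b(\varphi_j)\Bigr).
$$
Here $i,j\le k$, the sets $J$ and $J+h$ are intervals in $[0,N)$, and either $a\ne b$, or $a=b$ and $h=F$.

Fix these data and $z,z'\in\A^N$. Call $t$ \emph{interior} if it is not among the first or the last $n+\ell$ positions of its frame. All but $\gamma N$ positions are interior. For an interior $t$, the block of $Y^a(z)$ on $[t-\ell,t+\ell]$ depends only on the choices made for $a$ in the frame of $t$. Its law is exactly the one given by $\mu_a$, \emph{whatever $z$ is}, because the $c^a_I$ are uniform. Hence a term of $\Sigma$ has mean zero if $t$ and $t+h$ are both interior, and $|\E\Sigma|\le4\gamma N$.

The sum $\Sigma$ depends on at most $2N/F$ independent groups of choices, one for each frame and each of $a,b$. Changing one group affects at most $2(F+2\ell)\le4F$ terms, so it changes $\Sigma$ by at most $8F$. The bounded differences inequality \cite{Mc}, applied to the real and imaginary parts, yields
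$$
\mathbb P\bigl(|\Sigma|>6\gamma N\bigr)\le4\exp\Bigl(-\frac{\gamma^2N}{64F}\Bigr).
$$
Let $z,z'$ range over the centers of the balls in condition (a). There are then at most $2r^2(k+1)^2N^3e^{2\delta N}$ sums. Since $2\delta<\gamma^2/(100F)$, the probability that one of them exceeds $6\gamma N$ in modulus is less than $\gamma^r$ for large $N$.

We can thus fix the random choices so that (i) holds and none of these sums exceeds $6\gamma N$. By \eqref{cont} and the choice of $\gamma'$,
\begin{equation}\label{unif}
|\Sigma|\le8\gamma N\quad\text{for all $z,z'$ in the image of $L$.}
\end{equation}

\smallskip
\emph{Conditions (ii) and (iii).} Let $a\ne b$ and let $\rho$ be any joining of $\mu_{\kappa'_a}$ and $\mu_{\kappa'_b}$. For $\rho$-almost every $(y,y')$, the sequence $y$ is a concatenation of values of $\Psi^a$, and $y'$ is a concatenation of values of $\Psi^b$. The cuts of both concatenations divide $\Z$ into intervals, at most two per $N$ positions. On each interval the sum of
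$$
\varphi_i(\sigma^ty)\varphi_j(\sigma^ty')-\mu_a(\varphi_i)\mu_b(\varphi_j)
$$
differs by at most $4\ell$ from a sum appearing in \eqref{unif}. By the ergodic theorem, for large $N$,
$$
\Bigl|\int\varphi_i\otimes\varphi_j\,d\rho-\mu_a(\varphi_i)\mu_b(\varphi_j)\Bigr|\le17\gamma .
$$
The case $j=0$ gives (ii), with the bound $17\gamma$. It follows that $D_k(\mu_{\kappa'_a},\mu_{\kappa'_b})\le51\gamma$.

In the same way, \eqref{unif} with $a=b$, $z=z'$, $h=F$ and $J=[0,N-F)$ shows that $\int\varphi_i\cdot(\varphi_j\circ\sigma^F)\,d\mu_{\kappa'_a}$ is within $9\gamma$ of $\mu_a(\varphi_i)\mu_a(\varphi_j)$, for large $N$. So $M_k(\mu_{\kappa'_a})\le43\gamma$.
\end{proof}

\begin{prop}\label{cantor}
For every $\epsilon>0$ there is a continuous family $(\mu_\tau)_{\tau\in\{0,1\}^\N}$ of weakly mixing, pairwise disjoint $\epsilon$-pads for $G$.
\end{prop}

\begin{proof}
We construct keys $\kappa_\omega$ and closed neighborhoods $B_\omega$ of $\mu_{\kappa_\omega}$ in the compact metric space of invariant measures, indexed by finite binary words. The initial key has $n=d=1$, $\Phi$ the identity and $\Lambda$ the reduction modulo $1$. Its error is zero. We let $B_\emptyset$ be the whole space.

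In step $k$ we list every key of the preceding step twice and apply Lemma \ref{main}, with at least $k$ characters besides $\varphi_0$ and with $\beta<\min(\epsilon2^{-k},1/k)$. If we use enough characters and a small enough $\beta$, then by (ii) each new measure lies in the interior of the neighborhood attached to its parent.

By (iii) and upper semicontinuity we can choose the sets $B_\omega$, $\omega\in\{0,1\}^k$, inside those of their parents and of diameter less than $1/k$, so that
$$
M_k<\tfrac1k\ \text{ on }B_\omega,\qquad D_k<\tfrac1k\ \text{ on }B_\omega\times B_{\omega'}\ \ (\omega\ne\omega').
$$
Let $\mu_\tau$ be the only point of $\bigcap_kB_{\tau_1\dots\tau_k}$. It depends continuously on $\tau$. All $M_k(\mu_\tau)$ vanish, and so do all $D_k(\mu_\tau,\mu_{\tau'})$ for $\tau\ne\tau'$. By (i) all our keys have error less than $\epsilon$. So $\mu_\tau$ is a limit of $\epsilon$-pads, hence an $\epsilon$-pad.
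\end{proof}

\section{Joinings of systems disjoint from all ergodic systems}

This section is devoted to Theorem \ref{thmB}. We use the following fact from \cite{GLR}.

\begin{lem}\label{count}
Every system $R$ is disjoint from all but countably many members of a family of pairwise disjoint systems.
\end{lem}

\begin{proof}
A nonproduct joining with a member of the family maps, by conditional expectation, some function of mean zero to a nonzero element of $L^2(R)$. Elements obtained from different members are orthogonal. Indeed, the relative product of the two joinings over $R$ restricts to a joining of these members, which is their product. Now use the separability of $L^2(R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $\tilde X$ be an extension of $X$ generated by countably many thin functions. A real function $G$ is determined by the functions $G/j\bmod1$, $j\ge1$. So there is a sequence $(G_k)$ of thin functions, in which every term is repeated infinitely often, such that the functions $\bar G_k$ generate $\tilde X$.

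\smallskip
\emph{Recovering $X$.} Suppose that $\nu_k$ is a $2^{-k}$-pad for $G_k$, for every $k$. We claim that $X$ is a factor of a two-fold self-joining of $\prod_k\nu_k$.

Take the joinings $(a^k,b^k,x)$ from the definition of a pad, conditionally independent given $x\in\tilde X$. Given $x$, the sequence $(a^k)_k$ has law $\prod_k\nu_k$, and so does $(b^k)_k$. Thus the two sequences form a self-joining of $\prod_k\nu_k$. Almost surely
$$
\|b^k_0-a^k_0-\bar G_k(x)\|\longrightarrow0 .
$$
Each $\bar G_k$ occurs infinitely often, so it is a function of $(a^k,b^k)_k$. By stationarity the same holds for its translates. Hence $\tilde X$, and with it $X$, is a factor of this self-joining.

\smallskip
\emph{Disjointness of the products.} Let $(\mu^k_\tau)_\tau$ be the family given by Proposition \ref{cantor} for $G_k$ and $\epsilon=2^{-k}$. Fix a system $R$. Call a finite or infinite sequence $(\tau^1,\tau^2,\dots)$ \emph{admissible} if each $\mu^k_{\tau^k}$ is disjoint from
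$$
R\times\mu^1_{\tau^1}\times\dots\times\mu^{k-1}_{\tau^{k-1}} .
$$
By Lemma \ref{count}, a finite admissible sequence stays admissible after appending any term outside a countable set.

For an admissible sequence, $\prod_k\mu^k_{\tau^k}$ is disjoint from $R$. Indeed, by induction on $k$, any joining restricts to the product measure on $R$ and the first $k$ coordinates. (Compare the closure under products proved in \cite{BGR}.)

\smallskip
\emph{Proof of (2).} Replace $R$ by its product with a nontrivial Bernoulli shift. Take an infinite admissible sequence and put $T=\prod_k\mu^k_{\tau^k}$. This system is weakly mixing, is disjoint from $R$, and has a two-fold self-joining with the factor $X$. It has entropy zero, since otherwise Sinai's theorem would give it a nontrivial factor in common with the Bernoulli shift.

If $X$ is ergodic, then almost every ergodic component of this self-joining has both marginals equal to $T$ and is mapped onto $X$ by the factor map.

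\smallskip
\emph{Proof of (1).} Put $\nu_k=\int\mu^k_\tau\,d\tau$, where $d\tau$ is the uniform measure on $\{0,1\}^\N$. The pads form a closed convex set, so $\nu_k$ is a $2^{-k}$-pad for $G_k$. It remains to show that $\nu_1\times\dots\times\nu_k$ is disjoint from every ergodic system $R$, for every $k$.

Take a joining of these two systems. Adjoin to it, relatively independently, the invariant parameters $\tau^1,\dots,\tau^k$, and disintegrate over them. The marginals on $R$ of the conditional measures are invariant and average to an ergodic measure, so almost all of them are equal to it. Thus almost every conditional measure is a joining of $\mu^1_{\tau^1}\times\dots\times\mu^k_{\tau^k}$ with $R$.

The parameters for which this joining is not the product form a measurable set containing no admissible sequence. By Fubini's theorem, this set is null. Integrating over the parameters, we see that the original joining is the product.
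\end{proof}

\section{Criteria for thinness}\label{crit}

\begin{prop}\label{easy}
A function $G:X\to\T$ is thin in each of the following cases:
\begin{enumerate}
\item $G\circ S^{q_k}\to G$ in measure, for some positive integers $q_k$;
\item $\Delta^qG=0$ for some $q\ge1$, where $\Delta G=G\circ S-G$.
\end{enumerate}
Consequently, rigid systems and unipotent affine maps of tori are thin.
\end{prop}

\begin{proof}
(1) Choose $M$ with $\lceil1/\delta\rceil\le e^{\delta M}$. Then choose $q=q_k$ such that $\|G\circ S^{jq}-G\|\le\delta$ with probability at least $1-\delta$, for each $j<M$. Put $N=Mq$. Let $P$ read the first $q$ coordinates, and let $L(w)$ consist of $M$ repetitions of $w$. Condition (b) holds by the choice of $q$. The image of $L$ is covered by $\lceil1/\delta\rceil^q\le e^{\delta N}$ balls.

(2) We have $G\circ S^t=\sum_{j<q}\binom tj\Delta^jG$. Let $P$ compute the differences of orders $0,\dots,q-1$ at time zero, and let $L(w)_t=\sum_{j<q}\binom tjw_j$. Then (b) holds with no error. The map $L$ is $qN^q$-Lipschitz, so the number of balls needed in (a) is polynomial in $N$.
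\end{proof}

The next criterion uses real functions, and a map $L$ which is not a homomorphism.

\begin{thm}\label{spec}
Let $G\in L^2(m)$ be real. Suppose that its spectral measure is carried by a set of zero Hausdorff measure for the gauge $t\log(1/t)$; for instance, by a set of Hausdorff dimension less than one. Then $G$ is thin.
\end{thm}

\begin{proof}
We may assume that $\|G\|_2\le1$. Let $U$ be the Koopman operator, and write $e(\theta)=e^{2\pi i\theta}$. Given $\delta\in(0,1)$, choose $\eta=2^{-p}$ ($p\in\N$) with $(9\eta/\delta)^2<\delta/3$, and $j_0\ge p$ with $8\cdot2^{-j_0}<\delta/3$.

By assumption, there is a finite family of disjoint dyadic arcs, of lengths at most $2^{-j_0}$, which carries all but $\eta^2$ of the spectral measure and satisfies
\begin{equation}\label{gauge}
\sum_j j\,2^{-j}Q_j<\frac{\eta\delta}6 .
\end{equation}
Here $Q_j\le2^j$ is the number of arcs of length $2^{-j}$.

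For an arc $I$ of length $2^{-j}$, pick $\theta_I\in I$ and put $n_I=\eta2^j$, $V_I=4^j$. Let $G_I$ be the spectral projection of $G$ onto $I$. Choose trigonometric polynomials $p_I$ with
$$
\sum_I\|p_I(U)G-G_I\|_2<\eta ,
$$
and let $D$ bound their degrees. Let $N$ be a large common multiple of the numbers $n_I$. We denote by $s_I(t)$ the largest multiple of $n_I$ not exceeding $t$.

\smallskip
\emph{The maps $P$ and $L$.} The torus $\T^q$ has two coordinates $(w_{I,s},\tilde w_{I,s})$ for each arc $I$ and each multiple $s$ of $n_I$ in $[0,N)$. If $[s-D,s+D]\subset[0,N)$, the corresponding coordinates of $PG^{[N]}$ are the real and imaginary parts of $V_I^{-1}U^sp_I(U)G$, modulo $1$. These are given by linear forms in $G^{[N]}$. The other coordinates of $P$ are zero. Representing coordinates by numbers in $[0,1)$, we put
$$
L(w)_t=\operatorname{Re}\sum_IV_I\bigl(w_{I,s_I(t)}+i\tilde w_{I,s_I(t)}\bigr)\,e\bigl((t-s_I(t))\theta_I\bigr).
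$$

\smallskip
\emph{Condition (a).} Round down to a multiple of $16^{-j}$ each coordinate attached to an arc of length $2^{-j}$. This changes $L(w)_t$ by at most $\sum_j2Q_j4^{-j}\le4\cdot2^{-j_0}<\delta$. By \eqref{gauge}, the logarithm of the number of rounded points is
$$
\sum_j2Q_j\,\frac N{\eta2^j}\cdot4j\log2<\delta N .
$$

\smallskip
\emph{Condition (b).} Discard the positions $t$ lying within $D+\max_In_I$ of an end of $[0,N)$. For large $N$ their proportion is less than $\delta/3$. Fix any other $t$.

Adding a real number $v$ to a uniform element of $[0,1)$ takes it out of $[0,1)$ with probability at most $|v|$. Since $\|p_I(U)G\|_1\le2$, the probability that this happens for some coordinate appearing in $L(w)_t$ is at most $\sum_j4Q_j4^{-j}<\delta/3$. Outside this event, the $t$th coordinate of $L(w+PG^{[N]})-L(w)$ is the real part of
$$
Z_t=\sum_Ie\bigl((t-s_I(t))\theta_I\bigr)\,U^{s_I(t)}p_I(U)G .
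$$
For $\theta\in I$ the numbers $e((t-s_I(t))\theta_I)$ and $e((t-s_I(t))\theta)$ differ by at most $2\pi\eta$. The spectral theorem therefore gives
$$
\|Z_t-U^tG\|_2\le\eta+2\pi\eta+\eta<9\eta .
$$
By Chebyshev's inequality, $|\operatorname{Re}Z_t-G\circ S^t|>\delta$ with probability less than $\delta/3$. The three exceptional events together have probability less than $\delta$.
\end{proof}

The hypothesis of this theorem passes from a complex function to its real and imaginary parts. This justifies the last item in the list preceding Theorem \ref{thmB}.

\section{Examples}

\begin{exam}
A generic measure-preserving transformation is rigid and weakly mixing. By Proposition \ref{easy} and Theorem \ref{thmB}, it is a factor of an ergodic self-joining of a weakly mixing system of entropy zero from which it is disjoint. It is also a factor of a joining of two systems disjoint from all ergodic systems. The same conclusions hold for almost every interval exchange transformation, since these are rigid \cite{Ve}, and for every ergodic rotation.
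\end{exam}

\begin{exam}
Take a symmetric probability measure on the circle whose Fourier coefficients tend to zero and whose support has Hausdorff dimension less than one. Such measures were constructed by Salem \cite{Sa}. The associated Gaussian system is mixing. It is generated by its zero coordinate, so it is thin by Theorem \ref{spec}. Hence the factor in Question \ref{q3} can be mixing.
\end{exam}

\begin{exam}
The map $(t,s)\mapsto(t,s+t)$ of the two-dimensional torus, with the Lebesgue measure, is the basic example of a system disjoint from all ergodic systems \cite[Example 5.1]{CDS}. It is thin, so it is a factor of a self-joining of a weakly mixing system $T$ of entropy zero. Disintegrating this self-joining over $t$, we find that almost every rotation of the circle is a factor of a self-joining of the single system $T$.
\end{exam}

Two limitations remain. First, the proof of Lemma \ref{main} needs the homomorphism $P$. Entropy zero alone provides only a short list of typical blocks, which suffices for Theorem \ref{thmA}, but not for our proof of Theorem \ref{thmB}. Second, the two copies of a key share their cutting into blocks, so our self-joinings are not products. Theorem \ref{thmB} therefore does not settle the problem of del Junco and Rudolph \cite{dJR} on pairwise independent joinings.

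\begin{que}
Is every system of entropy zero a factor of a joining of two systems disjoint from all ergodic systems?
\end{que}

\end{document}
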